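# The major index on standard tableaux in every degree: uniform asymptotics and log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one asymptotic formula for the number of standard tableaux with prescribed major index, valid for every straight or block diagonal shape and across the whole range of the statistic. At distance $k$ from the nearer end of the range, its relative error is $O(k^{-1/2})$ with an absolute constant, and this exponent is optimal. We also extend the asymptotic normality criterion of Billey–Konvalinka–Swanson to all weights $q^{\operatorname{maj}}$. We prove their conjecture that the major index is log-concave for almost all partitions of $n$, and show that there are only polynomially many exceptions. We conclude with an extension to general skew shapes in a smaller range.

## 1. Introduction

MacMahon's major index is among the oldest statistics in enumerative combinatorics. For a standard Young tableau $T$, it is the sum $\operatorname{maj}(T)$ of all $i$ such that $i+1$ lies in a lower row than $i$. Its distribution on $\operatorname{SYT}(\lambda)$ records the degrees in which the irreducible representation indexed by $\lambda$ occurs in the coinvariant algebra of $S_n$.

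Except in Theorem 1.8 and Section 8, a *shape* $\lambda$ is a block diagonal skew shape. This is a sequence of partitions, called *blocks*, drawn in disjoint rows and columns. A partition is a shape with one block. Let $n$ be the number of cells, let $m$ be the greatest length of a row or column, and set
$$M=\operatorname{aft}(\lambda)=n-m.$$
We always assume $M\ge1$. By Stanley's $q$-hook length formula ([Sta, Cor. 7.21.5], [BKS, §3.2]), the generating function of $\operatorname{maj}$ on $\operatorname{SYT}(\lambda)$ is a power of $q$ times the palindromic polynomial
$$f(q)=f^\lambda(q)=\frac{\prod_{j=1}^n(1-q^j)}{\prod_{c\in\lambda}(1-q^{h_c})}=\sum_{k=0}^D f_kq^k,$$
where $h_c$ is the hook length of $c$. Write $X^*$ for a random variable $X$ normalized to mean $0$ and variance $1$. Our starting point is the following theorem.

**Theorem 1.1** ([BKS, Thms. 1.3 and 5.8]). *Along a sequence of shapes, the major index of a uniformly random standard tableau is asymptotically normal if and only if $\operatorname{aft}(\lambda)\to\infty$.*

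This describes sums of the $f_k$ within a bounded number of standard deviations of $D/2$. To reach individual coefficients in every degree, we weight tableaux by their major index.

**Definition 1.2.** For real $s$, let $X_s$ have law $\mathbb P[X_s=k]=f_ke^{-sk}/f(e^{-s})$, with mean $\mu=\mu(s)$ and variance $\sigma^2=\sigma^2(s)$.

Since $X_{-s}$ is distributed as $D-X_s$, we take $s\ge0$. The mean decreases from $D/2$ to $0$ on $[0,\infty)$. Theorem 1.1 is the case $s=0$ of our first result.

**Theorem 1.3.** *Along any sequence of pairs $(\lambda,s)$ with $s\ge0$, the variable $X_s$ is asymptotically normal if and only if $\operatorname{aft}(\lambda)\to\infty$ and $\mu\to\infty$.*

Our main result is a local version which needs no hypothesis on the aft. Let $Y_x$ have density proportional to $e^{-st}$ on $0\le t\le x$, and let $Z$ be the sum of $M$ independent copies of $Y_n$. The law of $Z^*$ depends only on $M$ and $ns$. Define $\rho_M(ns)$ to be $\sqrt{2\pi}$ times the density of $Z^*$ at $0$.

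**Theorem 1.4.** *Let $\lambda$ be any shape and $k$ any integer with $1\le k\le D/2$. Choose $s\ge0$ so that $\mu(s)=k$. Then*
$$f_k=\frac{f(e^{-s})\,e^{sk}}{\sqrt{2\pi}\,\sigma(s)}\;\rho_M(ns)\,\bigl(1+O(k^{-1/2})\bigr),\qquad \rho_M(ns)=1+O(1/M).$$
*The implied constants are absolute. The exponent $1/2$ cannot be increased, even for partitions.*

In particular, we can say where the normal density of Theorem 1.1 stops being accurate. Let $\gamma(x)=e^{-x^2/2}/\sqrt{2\pi}$.

**Corollary 1.5.** *There is an absolute $\eta>0$ such that, if $M\ge1/\eta$ and $k=D/2+x\sigma(0)$ is an integer with $|x|\le\eta\sqrt M$, then*
$$\mathbb P[X_0=k]=\frac{\gamma(x)}{\sigma(0)}\exp\left(-\Theta\Bigl(\frac{x^4}{M}\Bigr)+O\Bigl(\frac{1+x^2}{M}\Bigr)\right).$$
*Thus, in this range and as $M\to\infty$, the normal density is asymptotically exact if and only if $x=o(M^{1/4})$.*

**Remark 1.6.** The closest earlier work on tableaux is by Méliot–Nikeghbali [MN]. Besides a Berry–Esseen bound, they prove sharp estimates for tail probabilities at distance $yn^2$ from the mean. There $y$ is fixed, the partitions converge in the Thoma simplex, and the aft has order $n$.

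For $q$-binomial coefficients, which correspond to hook shapes, Melczer–Panova–Pemantle [MPP] obtain asymptotics when the sides of the rectangle are comparable and $k$ has order $n^2$. Stanley–Zanello [SZ] study the case where one side is fixed. For $q$-multinomial coefficients, a local limit theorem and log-concavity near the center appear in [CJZ]; see also [Ono].

Exponential weighting is classical [Dan], as is its use in proving log-concavity [OR]. The work here lies in making the estimates uniform in both the shape and the weight.

In [BKS, §8] it is conjectured that $f^\lambda(q)$ is log-concave for almost all $\lambda\vdash n$. Since the number of partitions of $n$ is $e^{\Theta(\sqrt n)}$, the next theorem proves this in a strong form. A *corner* is a cell of hook length $1$.

**Theorem 1.7.** *There is an absolute constant $K$ with the following properties.*

1. *If $\operatorname{aft}(\lambda)\ge5$, then $f_k^2>f_{k-1}f_{k+1}$ for $K\le k\le D-K$. The number $5$ cannot be replaced by $4$.*
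2. *If $\lambda$ has at least $K$ corners, then $f_k^2>f_{k-1}f_{k+1}$ for all $0<k<D$.*
3. *For large $n$, the number of $\lambda\vdash n$ for which $f^\lambda(q)$ is not log-concave lies between $n^5/K$ and $(n+1)^{2K}$.*

General skew shapes have no product formula, but a concavity argument transfers part of our results to them.

**Theorem 1.8.** *Consider a sequence of arbitrary skew shapes and integers $k$. Let $n$ be the number of cells, $m$ the greatest length of a row or column, and $w$ the total number of nonempty rows and columns. Put $k'=\min\{k,\binom n2-k\}$. Suppose that either*

- *(a) $k'/(nw)\to\infty$, or*
- *(b) $m/n\to0$ and $\liminf k'/n^2>0$.*

*Let $S(q)=\sum_jS_jq^j$ be the major index generating function. Eventually there is a real $s$ for which $\operatorname{maj}$ has mean $k$ under the weights $e^{-s\operatorname{maj}}$. If $\sigma^2$ is the corresponding variance, then*
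$$S_k\sim\frac{S(e^{-s})e^{sk}}{\sqrt{2\pi}\,\sigma},$$
*and eventually $S_k^2>S_{k-1}S_{k+1}$.*

Section 2 contains background on cumulants, and Section 3 contains the hook length estimates. Section 4 bounds the cumulants and the characteristic function of $X_s$. We prove Theorem 1.3 and Corollary 1.5 in Section 5, and Theorems 1.4, 1.7 and 1.8 in Sections 6, 7 and 8. Section 9 lists what remains open.

We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ for $a=\Theta(b)$. The letters $C$ and $\eta$ denote large and small positive constants which may change between occurrences. Constants may depend on parameters declared to be fixed and on the order of a derivative, but are otherwise absolute.

## 2. Background on cumulants

### 2.1. An integral formula

Let $a_h$ be the number of cells of hook length $h$, and let $r=a_1$. Set
$$H(x)=\sum_{h\le x}a_h,\qquad N(x)=H(x)-\min\{\lfloor x\rfloor,n\}.$$
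In a filling by $1,\dots,n$ that decreases along rows and columns, each label is at least the hook length of its cell [BKS, Lemma 5.2]. Hence $N\ge0$.

For smooth $G$ we have $\sum_{j\le n}G(j)-\sum_cG(h_c)=\int_1^nN(x)G'(x)\,dx$. In particular $D=\int_1^nN(x)\,dx$. With $\Lambda(w)=\log f(e^{-w})$ and $\beta(y)=y/(e^y-1)$, the same identity gives
$$\Lambda^{(d)}(w)=\int_1^nN(x)\,x^{d-1}\beta^{(d)}(wx)\,dx.\tag{2.1}$$
The $d$th cumulant of $X_s$ is $\kappa_d=(-1)^d\Lambda^{(d)}(s)$.

For $y\ge0$ we have $-\beta'(y)\asymp\beta''(y)\asymp(1+y)e^{-y}$, since both functions are positive and asymptotic to $ye^{-y}$. The region $\Re y\ge0$, $|\Im y|\le\max\{1,\Re y\}$ contains no pole of $\beta$, and there $|\beta^{(d)}(y)|\ll(1+\Re y)e^{-\Re y}$. Define
$$L=\max\{1,\min\{n,1/s\}\},\qquad J_d=\int_1^nN(x)\,x^{d-1}(1+sx)e^{-sx}\,dx.$$
Since $x/L\le\max\{1,sx\}$ for $x\le n$, formula (2.1) gives
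$$\mu\asymp J_1,\qquad\sigma^2\asymp J_2,\qquad|\Lambda^{(d)}(s-i\theta)|\ll J_d\quad(|\theta|\le1/L).\tag{2.2}$$

### 2.2. Characteristic functions

Let $\phi_s$ and $\psi_x$ be the characteristic functions of $X_s$ and $Y_x$. The product formula says that
$$\phi_s(\theta)\prod_c\psi_{h_c}(\theta)=\prod_{j=1}^n\psi_j(\theta).\tag{2.3}$$
Suppose $s\le1$ and $L/2\le x\le n$. The density of $Y_x$ is monotone, is $O(1/L)$, and is $\gg1/L$ on $[0,L/2]$. So for fixed $\delta>0$,
$$|\psi_x(\theta)|\le\min\{1-\eta,\ C/(L|\theta|)\}\qquad(|\theta|\ge\delta/L).\tag{2.4}$$

For $s>0$ and $z=e^{-s+i\theta}$, put
$$u(x)=\log\frac{|1-z^x|}{1-|z|^x}=\frac12\log\left(1+\frac{\sin^2(\theta x/2)}{\sinh^2(sx/2)}\right).$$
Then
$$-\log|\phi_s(\theta)|=\sum_cu(h_c)-\sum_{j=1}^nu(j).\tag{2.5}$$
Since $\int_0^\infty\log\coth y\,dy=\pi^2/8$, we also have
$$0\le u(x)\le\log\coth\frac{sx}2\le\log\Bigl(1+\frac2{sx}\Bigr),\qquad\sum_{j\ge1}u(j)\le\frac3s.\tag{2.6}$$
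These bounds deteriorate as $s\to0$. The next lemma lets us increase $s$ first.

**Lemma 2.1.** *If $0\le s\le s'$, then $|\phi_s(\theta)|\le e^{CMn^2s'^2}|\phi_{s'}(\theta)|$.*

*Proof.* The zeros of $f$ lie on the unit circle, and $e^s|1-e^{-s+i\alpha}|^2=2\cosh s-2\cos\alpha$. Thus $F(s,\theta)=e^{sD/2}|f(e^{-s+i\theta})|$ increases with $s\ge0$, and
$$|\phi_s(\theta)|=\frac{F(s,\theta)}{F(s,0)}\le|\phi_{s'}(\theta)|\,\frac{F(s',0)}{F(0,0)}.$$
The function $\log F(s,0)$ is even, with second derivative $\sigma^2(s)$. This is $O(Mn^2)$ by (2.2) and the bound $N\le M$ in Lemma 3.1 below. ∎

## 3. Hook length estimates

Transposing a block does not change its hook lengths. We therefore assume that some block has first row of length $m$, and call this the *long row*. Let $\nu$ be the partition formed by the other rows of that block. Let $\lambda^-$ be the shape, with $M$ cells, obtained by deleting the long row. Put
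$$b_i=m+i-\nu_i\qquad(1\le i\le M).$$
These are increasing positive integers in $(n-2M,n]$. By [Mac, I.(1.7)], the hook lengths in the long row are exactly the elements of $\{1,\dots,n\}\setminus\{b_1,\dots,b_M\}$. Therefore
$$f^\lambda(q)=f^{\lambda^-}(q)\prod_{i=1}^M\frac{1-q^{b_i}}{1-q^i}=\frac{\prod_{i=1}^M(1-q^{b_i})}{\prod_{c\in\lambda^-}(1-q^{h_c})}.\tag{3.1}$$

**Lemma 3.1.** *We have $N(x)\le\min\{H(x),M\}$ and $a_{h+h'}\le a_h+a_{h'}$. Consequently $r\le M+1$, $a_h\le rh$, and $H(tx)\le16t^2H(x)$ for $t,x\ge1$.*

*Proof.* The hook lengths in the long row are distinct, so $N\le M$. In particular $r-1=N(1)\le M$.

For a block $\pi$, let $B=\{\pi_i-i:i\ge1\}$. Its hooks of length $h$ correspond to the $x\in B$ with $x-h\notin B$. If $x\in B$ and $x-h-h'\notin B$, then either $x$ is counted by $a_h$ or $x-h$ is counted by $a_{h'}$. This proves subadditivity. The inequalities $a_{2h}\le2a_h$ and $a_{2h-1}\le a_h+a_{h-1}$, with $a_0=0$, give $H(2x)\le4H(x)$ for integers $x$. Iterating proves the last claim. ∎

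**Lemma 3.2.** *If a block contains the cell $(a,b)$, then $H(a+b-1)\ge ab$.*

*Proof.* Deleting the first row and column of a block leaves the other hook lengths unchanged. So we may assume that the block contains $(a,b)$ but not $(a+1,b+1)$. Call a cell *short* if it has fewer than $b$ cells to its right and fewer than $a$ cells below it. It suffices to find $ab$ short cells.

Mark the last $b$ cells in each of the first $a$ rows. Marked cells beyond column $b$ are short. If one of the first $b$ columns has length $a+e$, then at most $\min\{a,e\}$ of its marked cells fail to be short. Its lowest $\min\{a,e\}$ cells are unmarked and short, which makes up for them. ∎

**Lemma 3.3.** *For $3\le x\le n/2$ we have $N(x)\asymp\min\{H(x),M\}$.*

*Proof.* We may take $x$ to be an integer. If $H(x)\ge2x$, then $N(x)\ge H(x)/2$. So it suffices to prove $N(x)\ge\frac13\min\{x,M\}$.

Suppose $x>M$. Then $N(x)=M-t$, where $t=\#\{i:b_i\le x\}$. If $t\ge1$, then $\nu_t\ge t+(n-x-M)\ge2$. Hence $2t\le M$ and $N(x)\ge M/2$.

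Suppose $x\le M$, and put $j=\lceil x/3\rceil$. If $m<j$, then all hook lengths are at most $x$, and $N(x)=n-x\ge x$. Otherwise consider the $j$th cell from the right in the long row. The shape $\lambda^-$ has at least $x$ hooks of length at most $x$. So if this cell has hook length at most $x$, then $N(x)\ge j$.

If not, its column has length at least $x+2-j$. This length is at most $m$, so the index of the column is $m-j+1\ge x+3-2j\ge j+1$. The block therefore contains $(x-j,j+1)$, and Lemma 3.2 gives $N(x)\ge j(x-j-1)\ge j$. ∎

The last lemma of this section says that hook lengths cannot concentrate near the multiples of a period.

**Lemma 3.4.** *If $0<\theta\le\pi$, $y\ge1$ and $0<s\le1/y$, then*
$$\sum_cu(h_c)\ge\eta\,H(y)\log\left(1+\eta\,\frac{\min\{\theta,1/y\}^2}{s^2}\right).$$

*Proof.* Put $\alpha=\theta/2\pi$ and $\epsilon=1/128$, and let $\|\cdot\|$ denote distance to $\mathbb Z$. Call $h$ *bad* if $h\alpha>1/2$ and $\|h\alpha\|<\epsilon$, and *good* otherwise. A good $h\le y$ satisfies $|\sin(\theta h/2)|\gg h\min\{\theta,1/y\}$ and $\sinh(sh/2)\le sh$. It is therefore enough to show that the good $h$ contribute a positive proportion of $H(y)$.

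Let $h$ be bad, so $h\ge2$. Put $I=\mathbb Z\cap[h/4,3h/4]$ and $I'=\{t\in I:\|t\alpha\|\ge2\epsilon\}$. We claim that $|I'|\gg h$. With $\ell=\lceil4\epsilon/\alpha\rceil$ we have $\|\ell\alpha\|\ge4\epsilon$. Thus $I'$ meets every pair $\{t,t+\ell\}\subseteq I$, and $|I'|\ge(|I|-\ell)/2$. If $\ell=1$, this proves the claim for $h\ge3$, while for $h=2$ we have $I'=\{1\}$. If $\ell>1$, then $h>16$ and $\ell<8\epsilon/\alpha<h/8$, and the claim again follows.

For $t\in I'$, both $t$ and $h-t$ are good elements of $I$. Averaging $a_h\le a_t+a_{h-t}$ over $I'$ gives
$$a_h\ll\frac1h\sum_{t\in I\text{ good}}a_t.$$
Now sum over bad $h\le y$. Each good $t\le y$ receives total weight at most $\sum_{4t/3\le h\le4t}1/h\ll1$. ∎

## 4. Bounds for cumulants and characteristic functions

Throughout this section we assume that $s\le1$ or $\mu\ge1$. Define the *local aft* by
$$A=\mu^2/\sigma^2.$$
It plays the part for $X_s$ that the aft plays for $X_0$.

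**Proposition 4.1.** *For fixed $d\ge1$ we have $J_d\asymp AL^d$. Moreover,*
$$A\asymp\min\{H(L),M\}\quad(s\le1),\qquad A\asymp\mu\asymp re^{-s}\quad(s>1).$$
*In particular $\mu\asymp AL$, $\sigma\asymp L\sqrt A$, and*
$$\min\{M,\sqrt\mu\}\ll A\ll\min\{M,\mu\}.\tag{4.1}$$

*Proof.* For $n<12$ there are finitely many shapes and $s$ lies in a compact set, so assume $n\ge12$.

Let $s\le1$ and $G=\min\{H(L),M\}$. Lemma 3.1 gives $N(x)\ll(1+x/L)^2G$. Since $L=n$ or $s=1/L$, this yields $J_d\ll GL^d$. With $x_0=\max\{6,L/2\}$, Lemmas 3.1 and 3.3 give $N\gg G$ on $[x_0/2,x_0]$. Hence $J_d\asymp GL^d$, and $A\asymp G$ by (2.2). Finally $A\gg\min\{L,M\}$ and $L\asymp\mu/A$, which gives (4.1).

Let $s>1$, so that $L=1$. The bound $N(x)\le rx^2$ gives $J_d\ll re^{-s}$. Conversely $J_d\ge J_1\asymp\mu\ge1$, and $J_1\gg(r-1)e^{-s}$ because $N=r-1$ on $[1,2)$. Hence $J_d\asymp re^{-s}$. Now (4.1) follows from $r\le M+1$. ∎

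We next bound $\phi_s$ away from the origin, beginning with $q$-binomial coefficients.

**Lemma 4.2.** *Fix $\delta\in(0,1]$. If $s\le1$, $\delta/L\le\theta\le\pi$ and $z=e^{-s+i\theta}$, then*
$$\left|\binom nm_z\right|\Big/\binom nm_{|z|}\ll e^{-\eta\min\{L,m,n-m\}}.$$

*Proof.* By symmetry assume $m\le n/2$. We may also assume $L\ge4$. Let $\xi_0,\dots,\xi_{n-1}$ be independent Bernoulli variables whose means satisfy $p_j/(1-p_j)=xe^{-sj}$, with $x$ chosen so that $\sum p_j=m$. Put $v_j=p_j(1-p_j)$ and $V=\sum v_j$. By the $q$-binomial theorem, the ratio to be bounded is
$$\Bigl|\mathbb E\Bigl[e^{i\theta\sum j\xi_j}\Bigm|\textstyle\sum\xi_j=m\Bigr]\Bigr|.$$
An integer mean of a sum of independent Bernoulli variables is its mode [Dar]. So $\mathbb P[\sum\xi_j=m]\gg(1+V)^{-1/2}$ by Chebyshev's inequality. Fourier inversion in $\sum\xi_j$ now bounds the ratio by
$$C(1+V)^{1/2}\max_\omega\exp\Bigl(-2\sum_jv_j\sin^2\frac{\omega+j\theta}2\Bigr).$$

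Let $t=\lfloor\min\{L/2,\pi/\theta\}\rfloor$, so that $\delta/4\le t\theta\le\pi$. In each pair $\{j,j+t\}$, one of the two squared sines is $\gg1$, and the two weights differ by a factor of at most $e$. Every index lies in one or two such pairs. Hence the sum in the exponent is $\gg V$.

If all $p_j\le1/2$, then $V\ge m/2$. Otherwise the sequence $p_j$ crosses $1/2$, and $v_j\gg1$ within distance $L$ of the crossing. In that case $V\gg L$. ∎

For $s\le1$ we will use the auxiliary parameters
$$T=\min\{L,M\},\qquad s'=\max\{s,\ 1/(n\sqrt M)\}.$$
Replacing $s$ by $s'$ does not change $L$, and $L\le1/s'\le L\sqrt T$. Also $L/b_1\le4T$: if $M\le n/4$ then $b_1\ge n/2$, and otherwise $T\ge L/4$. Lemma 2.1 and (2.6) therefore give
$$|\phi_s|\ll|\phi_{s'}|,\qquad u(b_i)\le\log(9T^{3/2})\ \text{ at the parameter }s'.\tag{4.2}$$

**Proposition 4.3.** *Fix $\delta\in(0,1]$. For $\delta/L\le|\theta|\le\pi$ we have $|\phi_s(\theta)|\ll e^{-\eta A}$.*

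*Proof.* We may assume that $\theta>0$ and that $A$ is large. If $s>1$, then $u(1)\gg e^{-s}$ and $\sum_ju(j)\ll e^{-s}$. Since $r\gg A$ is large, (2.5) is $\gg re^{-s}\asymp A$.

Now let $s\le1$. We choose constants $C_1$, $C_2$ and $\epsilon$, in that order, depending only on $\delta$.

*Case 1: $H(L)\ge C_1L$.* Then $L<n$, so $s=1/L$. By Lemma 3.4 with $y=L$, (2.5) is at least $\eta H(L)\log(1+\eta\delta^2)-3L$. For large $C_1$ this is $\gg H(L)\gg A$.

In the remaining cases $H(L)<C_1L$, so $T\asymp A$ is large.

*Case 2: $m\le\epsilon L$.* We require $\epsilon\le1/(2C_2)$. All hook lengths are at most $y=2\epsilon L$, and so $L\le n<C_1L$.

For $\theta\ge C_2/L$, use Lemma 2.1 to increase $s$ to $1/L$, and then apply Lemma 3.4. This gives
$$-\log|\phi_s(\theta)|\ge\eta n\log(1+\eta C_2^2)-3L-CC_1^2n,$$
which is at least $n$ for large $C_2$.

For $\delta/L\le\theta\le C_2/L$, use (2.3). Since $Y_h$ is supported on $[0,h]$, we have $|\psi_{h_c}(\theta)|\ge\cos(\epsilon C_2)$. Applying (2.4) to the $j\in[L/2,L]$ gives
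$$-\log|\phi_s(\theta)|\ge\eta L+n\log\cos(\epsilon C_2),$$
which is $\gg L$ for small $\epsilon$.

*Case 3: $m>\epsilon L$.* Let $d$ be the side of the Durfee square of $\nu$. Then $d^2\le M$, and Lemma 3.2 gives $\min\{d,\lfloor L/2\rfloor\}^2<C_1L$. As $L$ is large, $d\ll\sqrt T$.

We have $b_i\le m$ exactly when $i\le d$. So, with $E=\{m+1,\dots,n\}\setminus\{b_1,\dots,b_M\}$, equation (3.1) becomes
$$f^\lambda(q)=f^{\lambda^-}(q)\binom nm_q\,\frac{\prod_{i\le d}(1-q^{b_i})}{\prod_{j\in E}(1-q^j)}.$$
We evaluate this at the parameter $s'$. The first factor has nonnegative coefficients, and $u(j)\ge0$ for $j\in E$. Lemma 4.2 and (4.2) then give
$$-\log|\phi_s(\theta)|\ge\eta\epsilon T-O(1)-d\log(9T^{3/2})\gg T.\qquad∎$$

When $M$ is much smaller than $L$, we also need decay in $\theta$.

**Lemma 4.4.** *There is an absolute $M_0\ge48$ such that, if $s\le1$, $M_0\le M\le L$ and $M^{12}/L\le|\theta|\le\pi$, then $|\phi_s(\theta)|\ll(L|\theta|)^{-M/6}$.*

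*Proof.* Take $\theta>0$ and work at the parameter $s'\le1/L$. Of any two consecutive integers $j\le M$, one has $|\sin(j\theta/2)|\ge\theta/2\pi$, and hence $u(j)\ge\log(L\theta/2\pi M)$. There are at least $M/3$ such integers. By (3.1) and (4.2),
$$|\phi_s(\theta)|\ll(9M^{3/2})^M\Bigl(\frac{2\pi M}{L\theta}\Bigr)^{M/3}\le\Bigl(\frac{M^6}{L\theta}\Bigr)^{M/3}\le(L\theta)^{-M/6}$$
for large $M$. ∎

Let $g(t)=e^{-i\mu t/\sigma}\phi_s(t/\sigma)$ be the characteristic function of $X_s^*$.

**Corollary 4.5.** *For fixed $\delta\in(0,1]$ and sufficiently large $A$,*
$$\int_{\delta\sigma/L\le|t|\le\pi\sigma}(1+t^2)|g(t)|\,dt\ll e^{-\eta A}.$$

*Proof.* If $s>1$ or $M>L$, then $L\ll A$. Thus $\sigma\ll A^{3/2}$, and Proposition 4.3 suffices. Otherwise $A\asymp M$ and $\sigma/L\asymp\sqrt M$. In that case use Proposition 4.3 for $|t|\le M^{12}\sigma/L$, and Lemma 4.4 beyond. ∎

## 5. Asymptotic normality for weighted maj

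Keep the assumption of Section 4, and write $\kappa_d^*=\kappa_d/\sigma^d$. Define the real function
$$p(x)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itx}g(t)\,dt,\qquad\text{so that}\qquad\mathbb P[X_s=k]=\frac1\sigma\,p\Bigl(\frac{k-\mu}\sigma\Bigr).$$

**Proposition 5.1.** *For sufficiently large $A$, uniformly in $x\in\mathbb R$,*
$$p^{(j)}(x)=\gamma^{(j)}(x)+O(A^{-1/2})\qquad(j=0,1,2).\tag{5.1}$$
*Furthermore,*
$$\sqrt{2\pi}\,p(0)=1+\frac{\kappa_4^*}8-\frac{5(\kappa_3^*)^2}{24}+O(A^{-3/2})=1+O(1/A).\tag{5.2}$$

*Proof.* By (2.2) and Proposition 4.1,
$$|(\log g)^{(d)}(t)|\ll A^{1-d/2}\qquad(d\ge3,\ |t|\le\sigma/L\asymp\sqrt A).\tag{5.3}$$
So there is an absolute $\delta>0$ such that $|\log g(t)+t^2/2|\le t^2/4$ for $|t|\le\delta\sigma/L$. In this range Taylor's theorem gives
$$g(t)=e^{-t^2/2}\left(1-\frac{i\kappa_3^*t^3}6+\frac{\kappa_4^*t^4}{24}-\frac{(\kappa_3^*)^2t^6}{72}\right)+O\bigl(A^{-3/2}(1+|t|^9)e^{-t^2/4}\bigr).$$
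Insert this into the integrals for $p$, $p'$ and $p''$. Corollary 4.5 disposes of the remaining values of $t$. ∎

*Proof of Theorem 1.3.* If $M,\mu\to\infty$, then $A\to\infty$ by (4.1), and $g(t)\to e^{-t^2/2}$ by (5.3).

Conversely, $X_s\ge0$ gives $X_s^*\ge-\sqrt A$, so a normal limit forces $A\to\infty$. Since $J_2\ge J_1$, we have $A\ll\mu$ for every $s\ge0$. Hence $\mu\to\infty$, and then $M\to\infty$ by (4.1). ∎

At $s=0$ we have $\mu\asymp Mn$, so the condition on $\mu$ follows from the one on $M$. This recovers Theorem 1.1.

*Proof of Corollary 1.5.* By symmetry we may write $k=D/2-x\sigma(0)$ with $x\ge0$. We have $\beta''(y)=\frac16-\frac{y^2}{60}+O(y^4)$. So when $ns$ is below a small constant, (2.1) and Proposition 4.1 give $1-\sigma^2(s)/\sigma^2(0)\asymp(ns)^2$.

Define $x(s)=(D/2-\mu(s))/\sigma(0)$. Integrating $\mu'=-\sigma^2$ shows that $x(s)\asymp ns\sqrt M$, so $x(s)$ covers the stated range. It also shows that $s\sigma(0)-x\asymp x^3/M$.

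The function $\Phi=\Lambda(0)-\Lambda(s)-s\mu(s)$ satisfies $d\Phi/dx=s\sigma(0)$. Hence $\Phi=x^2/2+\Theta(x^4/M)$. When $\mu(s)=k$, we have $\mathbb P[X_0=k]=e^{-\Phi}p(0)/\sigma(s)$. Now apply (5.2) with $A\asymp M$, and use $\sigma(s)/\sigma(0)=1+O(x^2/M)$. ∎

## 6. Uniform sum corrections

When the aft is small, we compare $X_s$ with $Z$ instead of a normal variable. Let $\tilde\mu$ and $\tilde\sigma^2$ be the mean and variance of $Z$, and let $\tilde g$ be the characteristic function of $Z^*$. The analogue of $\Lambda$ is $\tilde\Lambda(w)=M\log((1-e^{-nw})/w)$, which satisfies
$$\tilde\Lambda^{(d)}(w)=\int_0^nM\,x^{d-1}\beta^{(d)}(wx)\,dx\qquad(d\ge1).\tag{6.1}$$

**Lemma 6.1.** *Uniformly in $y\ge0$, we have $\rho_M(y)\asymp1$ and $\rho_M(y)=1+O(1/M)$.*

*Proof.* The density of $Z^*$ is log-concave with mean $0$ and variance $1$. Such a density takes a value in $[1/8,1]$ at $0$ [LV, Lemma 5.5].

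For the second claim, write $y=ns$ with $s\le1$. By (6.1), $\tilde\sigma\asymp L\sqrt M$, and (5.3) holds for $\tilde g$ with $M$ in place of $A$. By (2.4), for fixed $\delta$ and large $M$,
$$\int_{|t|\ge\delta\tilde\sigma/L}|\tilde g(t)|\,dt\ll e^{-\eta M}.\tag{6.2}$$
The proof of (5.2) now applies. ∎

For bounded aft we use the Irwin–Hall density, which is the density of a sum of $M$ independent uniform variables on $[0,1]$:
$$I_M(x)=\frac1{(M-1)!}\sum_{i=0}^M(-1)^i\binom Mi(x-i)_+^{M-1}.$$

**Lemma 6.2.** *Fix $M\ge2$. Let $j=0$, or let $j\in\{1,2\}$ and $M\ge5$. Put $e=M-1-j$ and $\Pi=\prod_{c\in\lambda^-}h_c$. For $k\ge1$, the coefficients of $q^k$ and $q^{k+1}$ in $(1-q)^jf(q)$ are both*
$$\Pi^{-1}n^eI_M^{(j)}(k/n)+O(k^{e-1}).$$

*Proof.* There are finitely many possibilities for $\lambda^-$. Consider the rational function
$$\frac{(1-q)^j}{\prod_{c\in\lambda^-}(1-q^{h_c})}=\frac{(1-q)^jf^{\lambda^-}(q)}{\prod_{i\le M}(1-q^i)}.$$
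It has a pole of order $e+1$ at $1$. Its other poles are roots of unity and have order at most $\lfloor M/2\rfloor\le e$. So for every integer $x$, its coefficient of $q^x$ is $x_+^e/(e!\,\Pi)+O((1+x_+)^{e-1})$. Now expand the numerator in (3.1), using $b_i=n+O(1)$. ∎

*Proof of Theorem 1.4.* Since $\mathbb P[X_s=k]=p(0)/\sigma$, Lemma 6.1 reduces the formula to
$$\sqrt{2\pi}\,p(0)=\rho_M(ns)+O(k^{-1/2}).\tag{6.3}$$
By (4.1), $\sigma=k/\sqrt A\ll k$. So (6.3) is trivial for bounded $k$, and we assume $k$ is large. Fix a small absolute $\epsilon>0$. If $M\ge\epsilon\sqrt k$, then (6.3) follows from (4.1), (5.2) and Lemma 6.1.

Suppose $M<\epsilon\sqrt k$. By Proposition 4.1 we must have $s\le1$ and $M/L\ll\epsilon^2$. Consequently $A\asymp M$, $k\asymp ML$ and $L\gg\sqrt k$. We have $0\le N\le M$ everywhere and $N=M$ on $[M,n-2M]$. Comparing (2.1) with (6.1) gives
$$|\Lambda^{(d)}(s-i\theta)-\tilde\Lambda^{(d)}(s-i\theta)|\ll M^2L^{d-1}\qquad(d\ge1,\ |\theta|\le1/L).\tag{6.4}$$
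In particular $\tilde\mu=k+O(M^2)$ and $\tilde\sigma/\sigma=1+O(M/L)$. There are three cases.

*Case 1: $M<M_0$.* Here $L\asymp k$, and both $k$ and $\tilde\mu$ are at most $Mn/2$. On $(0,M/2]$ we have $I_M(x)\asymp x^{M-1}$. Lemma 6.2 and (3.1) give
$$f_k=\frac{n^{M-1}I_M(k/n)}\Pi\bigl(1+O(1/k)\bigr),\qquad f(e^{-s})=\frac1\Pi\Bigl(\frac{1-e^{-ns}}s\Bigr)^M\bigl(1+O(1/k)\bigr).$$
For $M=1$ the first formula is simply $f_k=1$. Thus $\mathbb P[X_s=k]$ is $1+O(1/k)$ times the density of $Z$ at $k$. Between $k$ and $\tilde\mu=k+O(1)$, this density has logarithmic derivative $O(1/k+s)=O(1/k)$. This proves (6.3).

In the other two cases we use Fourier inversion. We must show that
$$\int_{-\pi\sigma}^{\pi\sigma}\Re g(t)\,dt-\int_{\mathbb R}\Re\tilde g(t)\,dt=O(k^{-1/2}).$$

*Case 2: $M_0\le M\le k^{1/100}$.* By (3.1), the sums of independent variables $X_s+\sum_{c\in\lambda^-}Y_{h_c}$ and $\sum_iY_{b_i}$ have the same law. In stochastic order, $Y_b\le Y_n\le Y_b+n-b$. Indeed, the outer two laws are those of $Y_n$ conditioned to lie in $[0,b]$ and in $[n-b,n]$. Coupling by quantiles, we can therefore arrange that $0\le Z-X_s\le3M^2$. Hence
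$$|g(t)-\tilde g(t)|\le|t|\,\mathbb E|X_s^*-Z^*|\ll|t|M^{3/2}/L\asymp|t|M^{5/2}/k.$$
The integral of this over $|t|\le k^{1/5}$ is $O(k^{-1/2})$.

For larger $|t|$ we have $L|t|/\sigma\ge|t|^{3/4}\ge M^{12}$. Lemma 4.4 and (2.4) then bound both integrands by $O(|t|^{-M/8})$. Their contribution is $O(1/k)$.

*Case 3: $M>k^{1/100}$.* By Corollary 4.5 and (6.2), we need only consider $|t|\le\delta\sigma/L$ for a small absolute $\delta$. In this range write $\log g=a+ib$ and $\log\tilde g=\tilde a+i\tilde b$, where $a,\tilde a\le-t^2/4$. From (6.4), (5.3) and $\tilde\sigma/\sigma=1+O(M/L)$, we get
$$|(\log g-\log\tilde g)^{(d)}(t)|\ll M^{2-d/2}/L\qquad(d=3,4).$$
The two logarithms agree to second order at $0$, and their real parts are even. Therefore
$$|a-\tilde a|\ll\frac{t^4}L,\qquad|b-\tilde b|\ll\frac{|t|^3\sqrt M}L,\qquad|b|+|\tilde b|\ll\frac{|t|^3}{\sqrt M}.$$
Since $|\cos b-\cos\tilde b|\le|b-\tilde b|(|b|+|\tilde b|)$, it follows that
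$$|\Re g(t)-\Re\tilde g(t)|\ll(t^4+t^6)e^{-t^2/4}/L.$$
This integrates to $O(1/L)=O(k^{-1/2})$, completing the proof of (6.3).

It remains to prove optimality. Take the hook shape $(\ell+1,1^\ell)$, for which $f(q)=\binom{2\ell}\ell_q$. As $\ell\to\infty$ with $k$ fixed, $\rho_M\to1$ and $f(q)\to\prod_{j\ge1}(1-q^j)^{-1}$ locally uniformly in the unit disc. For this product, as $k\to\infty$, we have $\kappa_d\sim d!\,\zeta(2)s^{-d-1}$, $s\sim\sqrt{\zeta(2)/k}$ and $A\asymp\sqrt k$. By (5.2), the relative error is asymptotic to $-3/(16\sqrt{\zeta(2)k})$. ∎

## 7. Log-concavity

*Proof of Theorem 1.7.* By symmetry we may take $k\le D/2$.

(1) Choose $s$ with $\mu(s)=k$. If $M$ and $k$ exceed a suitable absolute constant, then $A$ and $\sigma$ are large. By (5.1), $p$ is then positive and strictly log-concave on $[-1,1]$. Hence
$$\frac{f_k^2}{f_{k-1}f_{k+1}}=\frac{p(0)^2}{p(-1/\sigma)\,p(1/\sigma)}>1.$$

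Finitely many values $M\ge5$ remain. For each of them, insert Lemma 6.2 into the identity
$$f_k^2-f_{k-1}f_{k+1}=(f_k-f_{k-1})(f_{k+1}-f_k)-f_k(f_{k+1}-2f_k+f_{k-1}).\tag{7.1}$$
The result is $\Pi^{-2}n^{2M-4}W(k/n)+O(k^{2M-5})$, where $W=(I_M')^2-I_MI_M''$. It suffices to show that $W(x)\gg x^{2M-4}$ on $(0,M/2]$. On $(0,1]$, $W$ is a positive multiple of $x^{2M-4}$. By continuity, we need only check that $W>0$ on $[1,M/2]$.

The function $I_M$ is proportional to the volume of parallel sections of a cube. By Brunn's theorem, $I_M^{1/(M-1)}$ is concave on $(0,M)$, which gives $W\ge(I_M')^2/(M-1)$. Since $I_M$ is symmetric and is not constant on any subinterval, the same concavity gives $I_M'>0$ on $(0,M/2)$. At the midpoint, $I_M''(M/2)=-2I_{M-1}'(M/2-1)<0$. So $W>0$ throughout.

To see that aft $4$ fails, take $\lambda=(n-4,2,2)$. By (3.1), for $k<n-5$ the number $f_k$ is the coefficient of $q^k$ in
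$$\frac1{(1-q)(1-q^2)^2(1-q^3)}.$$
Partial fractions give $f_k=P(k)+(-1)^kk/16+O(1)$, where $P$ is a cubic with leading coefficient $1/72$. For $k<n-6$, (7.1) therefore equals $(1+6(-1)^k)k^4/1728+O(k^3)$. This is negative for all large odd $k$.

(2) We have $f(q)=\prod_h(1-q^h)^{-e_h}$, with $e_1=r-1$ and $|e_h|\le rh$ by Lemma 3.1. So $f(q/r)\to e^q$ coefficientwise as $r\to\infty$, uniformly in the shape. For each fixed $k\ge1$, it follows that $f_k^2/(f_{k-1}f_{k+1})\to(k+1)/k>1$. This handles the boundedly many $k$ not covered by (1), which applies because $M\ge r-1$.

(3) A partition is determined by its distinct part sizes and their multiplicities, and there is one part size for each corner. So (2) gives the upper bound.

For the lower bound, take the partitions of $n$ whose part sizes are exactly $2,4,6,8,10,13$, each used at least twice. There are $\Theta(n^5)$ of them. Each has $a_1=6$ and $a_2=12$, so $f(q)=1+5q+26q^2+\cdots$, which is not log-concave. ∎

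## 8. General skew shapes

Let $\lambda/\tau$ be an arbitrary skew shape with $n$ cells, and let $S(q)$ be its major index generating function. The Littlewood–Richardson rule expresses its distribution as a mixture of those of partitions. The following lemma controls the spread of that mixture.

**Lemma 8.1.** *With $q=e^{-s}$, the ratio $S(q)/[n]_q!$ is a log-concave function of $s\in\mathbb R$.*

*Proof.* By [Sta, Prop. 7.19.11], $S(q)=\prod_{j\le n}(1-q^j)\,s_{\lambda/\tau}(1,q,q^2,\dots)$. The Jacobi–Trudi identity then gives
$$\frac{S(q)}{[n]_q!}=\det\left(\frac1{[\lambda_i-\tau_j-i+j]_q!}\right),$$
where entries with negative argument are $0$.

Give each cell $c=(i,j)$, of content $x_c=j-i$, an independent exponential variable $t_c$ of rate $q^{x_c}$. We claim that the determinant is the probability that the $t_c$ increase along rows and down columns. This is a continuous form of the Jacobi–Trudi identity with content-dependent weights (compare [Mac92]).

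To prove the claim, encode row $i$ as a path which starts at $\tau_i-i$ and jumps from $x_c-1$ to $x_c$ at time $t_c$. The columns increase exactly when the paths do not meet. Give a jump into $x$ at time $t$ the weight $q^xe^{-q^xt}\,dt$. Exchanging the tails of two paths preserves the product of their weights, so the Lindström–Gessel–Viennot argument applies. The total weight of single paths with $\ell$ jumps is the probability that exponentials with rates in the ratio $1:q:\cdots:q^{\ell-1}$ are increasing. This is $1/[\ell]_q!$, which proves the claim.

The variables $y_c=\log(q^{x_c}t_c)$ are independent, with the log-concave density $e^{y-e^y}$. Our event says that the numbers $y_c+sx_c$ increase along rows and columns, which is a convex condition on $(y,s)$. By Prékopa's theorem [Pré], marginals of log-concave functions are log-concave, and the lemma follows. ∎

*Proof of Theorem 1.8.* Write $s_{\lambda/\tau}=\sum_{\nu\vdash n}c_\nu s_\nu$. Under the weights $e^{-s\operatorname{maj}}$, the major index can be sampled in two steps. First choose $\nu$ with probability proportional to $c_\nu\sum_{T\in\operatorname{SYT}(\nu)}e^{-s\operatorname{maj}(T)}$. Then sample the weighted major index on $\operatorname{SYT}(\nu)$. Call its mean $m_\nu$ and its variance $\sigma_\nu^2$, and let $h(\nu)$ be the largest hook length of $\nu$.

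*Step 1: the hooks of $\nu$ are short.* The Littlewood–Richardson rule gives $h(\nu)\le w$ whenever $c_\nu>0$. This suffices in case (a).

For case (b), write $\dim$ for the number of standard tableaux. If $\nu_1\ge j$, Pieri's rule gives $\dim\nu\le\binom nj\dim(\nu/(j))$. Also
$$\sum_\nu c_\nu\dim(\nu/(j))=\sum_\pi\dim(\lambda/\pi),$$
where $\pi/\tau$ runs over horizontal strips of size $j$ in $\lambda/\tau$. Each such strip has at least $j!/m^j$ standard fillings, so the last sum is at most $(m^j/j!)\dim(\lambda/\tau)$. Thus, at $s=0$,
$$\mathbb P[\nu_1\ge j]\le\binom nj\frac{m^j}{j!}\le\Bigl(\frac{e^2mn}{j^2}\Bigr)^j.$$
By transposition, the same holds for the first column. Fix $B,\epsilon>0$. Weighting with $|s|\le B/n$ changes probabilities by a factor of at most $e^{Bn}$. Since $m/n\to0$, we eventually have
$$\mathbb P[h(\nu)>\epsilon n]\le e^{-n}\qquad\text{for all }|s|\le B/n.\tag{8.1}$$

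*Step 2: locating $s$.* The least major index on $\operatorname{SYT}(\nu)$ is $\sum(i-1)\nu_i\le nh(\nu)$. For $s\ge0$, (2.2) and $N\le n$ then give $m_\nu\le nh(\nu)+CnL$. Transposing the skew shape replaces $\operatorname{maj}$ by $\binom n2-\operatorname{maj}$, which gives the symmetric bound for $s\le0$.

Apply these bounds as $s\to\pm\infty$ in case (a), and at $s=\pm B/n$ with $B$ large in case (b). They show that the required $s$ exists, and that $|s|\le B/n$ in case (b). After transposing, we may assume $s\ge0$. In case (a), $k\le nw+CnL$ forces $w/L\to0$. In case (b), $L\asymp n$. In both cases,
$$\mathbb E\,h(\nu)^2=o(L^2),\qquad\mathbb P[h(\nu)>L/2]\le e^{-n}.$$

*Step 3: the mixture concentrates.* Let $\bar\sigma^2$ be the weighted variance for $[n]_q!$. This polynomial belongs to the shape made of $n$ single cells, so $\bar\sigma^2\asymp nL^2$ by Proposition 4.1. Lemma 8.1 says that $\sigma^2\le\bar\sigma^2$. The identity $[n]_q!=f^\nu(q)\prod_{c\in\nu}[h_c]_q$ gives $0\le\bar\sigma^2-\sigma_\nu^2\le nh(\nu)^2$. By the law of total variance,
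$$\operatorname{Var}(m_\nu)+(\bar\sigma^2-\sigma^2)=\mathbb E[\bar\sigma^2-\sigma_\nu^2]=o(\bar\sigma^2).$$
Both terms on the left are nonnegative. Hence $\sigma\sim\bar\sigma$, and in probability $\sigma_\nu/\sigma\to1$ and $(m_\nu-k)/\sigma\to0$.

If $h(\nu)\le L/2$, then $\nu$ has local aft of order $n$, and $\sigma_\nu\asymp\sigma$. Let $p_\nu$ be its function $p$ from Section 5. By (5.1) and bounded convergence,
$$\bar p(x)=\mathbb E\left[\frac\sigma{\sigma_\nu}\,p_\nu\Bigl(\frac{k-m_\nu+\sigma x}{\sigma_\nu}\Bigr)\mathbf 1_{h(\nu)\le L/2}\right]$$
converges to $\gamma$ in $C^2[-1,1]$. The weighted probability that $\operatorname{maj}=k+j$ is $\bar p(j/\sigma)/\sigma+O(e^{-n})$. Taking $j=0$ gives the asymptotic formula. Finally,
$$\bar p(0)^2-\bar p(-1/\sigma)\,\bar p(1/\sigma)\sim\frac1{2\pi\sigma^2}.$$
Since $\sigma\le n^2$, the error $O(e^{-n})$ is negligible, and the inequality follows. ∎

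## 9. Future work

We have not computed the constant $K$ in Theorem 1.7. The examples in Section 7 show that six corners do not force log-concavity. On the other hand, $f_1=r-1$ and $f_2\le\binom r2+2r-1$, so the first inequality $f_1^2>f_0f_2$ holds as soon as $r\ge7$.

**Question 9.1.** Is $f^\lambda(q)$ log-concave for every partition with at least seven corners?

Theorem 1.8 does not cover skew shapes with a row or column of length comparable to $n$, nor degrees close to the ends of the range.

**Question 9.2.** For arbitrary skew shapes, does the asymptotic formula of Theorem 1.8 hold whenever the aft and the distance from $k$ to the ends of the range both tend to infinity?
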